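\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Am}{\mathbb{A}}
\renewcommand{\d}{\mathsf{d}}
\renewcommand{\k}{\mathsf{k}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\rs}{\mathsf{r}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Ec}{\mathcal{E}}
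\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\nab}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\zg}{|z|^\gamma}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\title[Commutator estimates in the full Riesz range]{Sharp and localized commutator estimates of all order in the full Riesz range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every dimension $\d$, every Riesz exponent $-2<\s<\d$ and every $n\ge1$, we bound the $n$-th derivative of the modulated energy along a transport $v$ by $C^n n!\|v\|_*^n$ times the modulated energy, up to the optimal additive error $N^{\frac{\s}{\d}-1}$. Here $\|v\|_*$ is the Lipschitz seminorm when $\s\ge\d-2$. When $\s<\d-2$, it also contains the critical Sobolev seminorm that is known to be needed at first order. We localize the estimates to the support of the transport in the whole range of $\s$, at no cost in regularity. This removes the smoothness assumptions from the higher-order theorems of Rosenzweig and Serfaty and extends these theorems below the Coulomb exponent, where our bounds are new already for $n=1$. The proofs give complex values to the transport parameter and smear each charge in a way adapted to the deformed kernel.

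We also prove the divergence-form identity for iterated commutators conjectured by Rosenzweig and Serfaty, and we obtain the optimal mean-field rate for sub-Coulomb flows whose limiting density is merely bounded.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Fix $\d\ge1$ and $-2<\s<\d$, and let
\begin{equation}
\g(x)=\frac1\s|x|^{-\s}\quad(\s\ne0),\qquad \g(x)=-\log|x|\quad(\s=0).
\end{equation}
With $\al\coloneqq\frac{\d-\s}{2}$, one has $(-\Delta)^\al\g=\cs\,\delta_0$ for some $\cs>0$. The interaction is called \emph{Coulomb} if $\s=\d-2$, \emph{super-Coulomb} if $\s>\d-2$, and \emph{sub-Coulomb} if $\s<\d-2$. Given distinct points $X_N=(x_1,\dots,x_N)$ with empirical measure $\mu_N=\frac1N\sum_i\delta_{x_i}$ and a density $\mu$, the \emph{modulated energy} is
\begin{equation}
\Fr_N(X_N,\mu)\coloneqq\frac12\int_{\triangle^c}\g(x-y)\,d(\mu_N-\mu)^{\otimes2}(x,y),
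\end{equation}
where $\triangle^c$ is the complement of the diagonal in $(\R^\d)^2$. If the points and the density are both moved by $\I+tv$, the $n$-th derivative of $2\Fr_N$ at $t=0$ is
\begin{equation}\label{eq:An}
\As_n[X_N,\mu,v]\coloneqq\int_{\triangle^c}\nab^{\otimes n}\g(x-y):(v(x)-v(y))^{\otimes n}\,d(\mu_N-\mu)^{\otimes2}(x,y).
\end{equation}
Bounds for $\As_n$ in terms of $\Fr_N$ are known as \emph{commutator estimates}. The case $n=1$ is the main step in the modulated-energy proof of mean-field limits. Higher orders, and versions localized near the support of $v$, enter the study of fluctuations of Coulomb and Riesz gases.

The first such bounds are due to Lebl\'e and Serfaty \cite{LS18} and Serfaty \cite{Ser20,Ser23}. Rosenzweig \cite{Ros20} identified the commutator structure, and Nguyen, Rosenzweig and Serfaty \cite{NRS22} treated all $0\le\s<\d$ with a suboptimal additive error. The best available results, surveyed in \cite{Ros26}, are as follows.

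For $\s\ge\d-2$, Rosenzweig and Serfaty \cite[Theorems 1.1 and 1.2]{RS26} reached the optimal error $N^{\frac\s\d-1}$ at all orders. Their first-order bound needs only a Lipschitz transport. For $n\ge2$, their global bound uses up to three derivatives of $v$, and their localized bound uses $2n$ derivatives and a transport supported in a ball. The growth of the constants in $n$ is not quantified. They conjectured an identity, verified for $n\le2$, which would reduce the requirement on $v$ for smooth charges to Lipschitz continuity.

For $0\le\s<\d-2$, Hess-Childs, Rosenzweig and Serfaty \cite{HRS25} reached the optimal error for $n=1$, assuming $|\nab|^{a/2}v\in L^{2\d/(a-2)}$ for some $a\in(\d,\d+2)$. The estimate of \cite{NRS22} needs only $a=\d-\s$, which is shown to be sharp in \cite{HRS26}, but has a larger error. Both \cite{HRS26} and \cite{Ros26} point out this gap. To our knowledge, there is no sharp estimate for $n\ge2$, and no localized estimate at any order, in this range.

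Other recent work concerns first-order bounds for different kernels \cite{JQWZ26,LR26} and bounds averaged over random configurations \cite{DGR26}. Here we obtain the sharp error and the sharp regularity together, at all orders, in global and localized form, for the whole range of $\s$.

\subsection{New functional inequalities}
Throughout, $\mu\in L^1\cap L^\infty(\R^\d)$ is a possibly signed density with $\int\mu=1$. If $\s\le0$, we also assume that $\iint|\g(x-y)|\,d|\mu|^{\otimes2}<\infty$. For Lipschitz $v$, set
\begin{equation}\label{eq:star}
\|v\|_*\coloneqq\|\nab v\|_{L^\infty}+\indic_{\s<\d-2}\big\||\nab|^{\al-1}\nab v\big\|_{L^p},\qquad p\coloneqq\frac{\d}{\al-1}=\frac{2\d}{\d-\s-2}.
\end{equation}
This is the seminorm in the first-order estimate of \cite{NRS22}. All constants $C$ depend only on $\d$ and $\s$.

\begin{thm}[Global estimates]\label{thm:global}
Let $-2<\s<\d$, $\Lambda\ge\|\mu\|_{L^\infty}$ and $\la\coloneqq(N\Lambda)^{-1/\d}$. For every configuration $X_N$ of distinct points, every $v$ with $\|v\|_*<\infty$ and every $n\ge1$,
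\begin{equation}\label{eq:global}
|\As_n[X_N,\mu,v]|\le C^n n!\,\|v\|_*^n\Big(\Fr_N(X_N,\mu)-\frac{\log\la}{2N}\indic_{\s=0}+C\Lambda\la^{\d-\s}\indic_{\s\ge0}\Big).
\end{equation}
\end{thm}

\begin{remark}
The error $\Lambda\la^{\d-\s}=\Lambda^{\frac\s\d}N^{\frac\s\d-1}$ cannot be reduced, since it is needed to make the right-hand side nonnegative \cite[Section 1.1]{HRS25}. By \cite{HRS26}, already for $n=1$ the order of the Sobolev term in \eqref{eq:star} cannot be lowered within the scale-invariant family, and $L^\infty$ cannot be replaced by BMO unless $(\d,\s)=(1,0)$. The factor $n!$ is also needed: for $\s>0$ and $v(x)=-x$, one has $\As_n=2\s(\s+1)\cdots(\s+n-1)\Fr_N$. We do not optimize the base $C$.
\end{remark}

Local energies live in an extended space $\R^{\d+\k}$, with points $X=(x,z)$. Let $m\coloneqq\lceil\al\rceil$. Let $\k=0$ if $\al$ is an integer and $\k=1$ otherwise, and put
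\[
\ga\coloneqq\s+2m-\d-\k\in(-1,1).
\]
We identify $\R^\d$ with $\{z=0\}$ and extend $\g$ radially. When $\k=0$, there is no variable $z$ and the weight $\zg$ is $1$.

For $\s\ge\d-2$ we have $m=1$, and we use the same local energy as \cite{RS26}. Given $\la>0$, let $\g_\eta\coloneqq\min(\g,\g(\eta))$ and
\[
\rs_i\coloneqq\frac14\min\Big(\min_{j\ne i}|x_i-x_j|,\la\Big),\qquad h_{N,\vec\rs}\coloneqq\frac1N\sum_{i=1}^N\g_{\rs_i}(\cdot-x_i)-\g*\mu .
\]
For $\Omega\subset\R^\d$, write $I_\Omega\coloneqq\{i:x_i\in\Omega\}$.

\begin{thm}[Localized estimates, $\s\ge\d-2$]\label{thm:super}
Let $\d-2\le\s<\d$ and $\la>0$. Let $v$ be Lipschitz, and let $\Omega$ be a closed set containing the $\la$-neighborhood of $\supp\nab v$. For every $n\ge1$,
\begin{equation}\label{eq:super}
|\As_n[X_N,\mu,v]|\le C^nn!\,\|\nab v\|_{L^\infty}^n\Big(\int_{\Omega\times\R^\k}\zg|\nab h_{N,\vec\rs}|^2+\frac{\#I_\Omega\|\mu\|_{L^\infty(\Omega)}\la^{\d-\s}}{N}\Big).
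\end{equation}
If $\Omega$ contains the $\la$-neighborhood of $\supp v$ and $\ell\ge\la$, then \eqref{eq:super} also holds with $\Omega\times[-\ell,\ell]^\k$ in place of $\Omega\times\R^\k$ and $\|\nab v\|_{L^\infty}+\ell^{-1}\|v\|_{L^\infty}$ in place of $\|\nab v\|_{L^\infty}$.
\end{thm}

If $v$ is supported in a ball of radius $\ell$, then $\ell^{-1}\|v\|_{L^\infty}\le\|\nab v\|_{L^\infty}$. The choice $\la=(N\|\mu\|_{L^\infty(\Omega)})^{-1/\d}$ then gives the higher-order part of \cite[Theorem 1.2]{RS26} with one derivative of $v$ instead of $2n$.

For $\s<\d-2$ we have $m\ge2$, and we use the higher-order extension of \cite{Yang13,CM22}. Set
\[
\Delta_\ga\coloneqq|z|^{-\ga}\dv(\zg\nab\,\cdot\,),\qquad D^{2j}\coloneqq\Delta_\ga^j,\qquad D^{2j+1}\coloneqq\nab\Delta_\ga^j.
\]
Fix a smooth radial cutoff $0\le\chi\le1$ on $\R^{\d+\k}$, equal to $1$ for $|X|\le\frac34$ and compactly supported in $|X|<1$. Let
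\[
\g^{(\la)}\coloneqq(1-\chi(\cdot/\la))\g+\chi(\cdot/\la)\g(\la),\qquad h_{N,\la}\coloneqq\frac1N\sum_{i=1}^N\g^{(\la)}(\cdot-x_i)-\g*\mu .
\]
Balls of $\R^\d$ are denoted by $B$ and balls of $\R^{\d+\k}$ by $\B$. With $I=I_{B(x_0,6\ell)}$, define
\begin{multline}\label{eq:Eloc}
\Ec(x_0,\ell)\coloneqq\int_{\B(x_0,6\ell)}\zg\Big(|D^mh_{N,\la}|^2+\ell^{2-2m}|\nab_xh_{N,\la}|^2\Big)\\
+\frac{\la^{-\s}}{N^2}\Bigg(\#I+\sum_{\substack{i\ne j\in I\\|x_i-x_j|\le\la}}\Big(1+\g_+\Big(\frac{x_i-x_j}{\la}\Big)\Big)\Bigg).
\end{multline}
The first line is the field energy in the ball. Its lower-order term records a constant force, which $D^m$ does not see. The second line is the additive error together with the interaction of close pairs in the ball.

\begin{thm}[Localized estimates, $\s<\d-2$]\label{thm:sub}
Let $-2<\s<\d-2$ and $0<\la\le\ell$, with $N\la^\d\|\mu\|_{L^\infty(B(x_0,6\ell))}\le1$. If $v$ is supported in $B(x_0,\ell)$ and $\|v\|_*<\infty$, then for every $n\ge1$,
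\begin{equation}\label{eq:sub}
|\As_n[X_N,\mu,v]|\le C^nn!\,\|v\|_*^n\,\Ec(x_0,\ell).
\end{equation}
Moreover, if $\la$ is as in Theorem \ref{thm:global}, then
\begin{equation}\label{eq:dom}
\Ec(x_0,\ell)\le C\Big(\Fr_N(X_N,\mu)-\frac{\log\la}{2N}\indic_{\s=0}+C\Lambda\la^{\d-\s}\Big).
\end{equation}
This remains true if, in \eqref{eq:Eloc}, the term $|D^mh_{N,\la}|^2$ is integrated over $\R^{\d+\k}$ and $I$ is replaced by $\{1,\dots,N\}$.
\end{thm}

\subsection{Proof method: complex transports}
We never estimate an individual commutator. The transported energy is holomorphic in $t$. We bound it on a disc of radius comparable to $1/\|v\|_*$, and Cauchy's inequality then gives all orders at once.

For bounded charges, the transported kernel is the Green function of the pullback of $(-\Delta)^\al$ by $\I+tv$. This operator depends holomorphically on $t$ and is inverted by a Neumann series. The link between commutators and holomorphic families of operators is classical in the theory of the Cauchy integral and of Kato's problem \cite{Cal77,CMM82,KM85}. Real variations of the electric energy under transport appear in \cite{LS18,Ser23} and \cite[Appendix A]{RS26}.

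The main new point is the renormalization. In \cite{RS26}, the point charges are smeared by a fixed mollifier with vanishing moments, and exploiting these moments costs derivatives of $v$. We let the smearing depend on the complex number $t$, so that its moments vanish \emph{in the deformed coordinates} $x+tv(x)$. The Taylor expansion then falls on $\g$ alone. The adapted smearing differs from a fixed one by the error of local polynomial approximation of $v$, and $\|v\|_*$ controls this error in exactly the space required. Close pairs are handled by splitting $\g$ according to scale, an idea we take from \cite{HRS25}.

For Theorem \ref{thm:super}, we adapt instead the potential truncation of \cite{PS17,Ser20} to the deformed elliptic operator. This gives an exact formula for the energy increment in which every term is local. Theorem \ref{thm:sub} follows from the global argument by cutting off the charge, since the potential of the exterior charge is analytic near the support of $v$.

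\subsection{Applications}
Let $\M$ be a real matrix with $\M\xi\cdot\xi\le0$ for all $\xi$, and consider the particle system and its mean-field equation
\begin{equation}\label{eq:MF}
\dot x_i^t=\frac1N\sum_{j\ne i}\M\nab\g(x_i^t-x_j^t)-\mathsf V(x_i^t),\qquad \p_t\mu^t=\dv(u^t\mu^t),\quad u^t\coloneqq\mathsf V-\M\nab\g*\mu^t.
\end{equation}
In the sub-Coulomb case, \cite{HRS25} proves convergence at the rate $N^{\frac\s\d-1}$ under the stronger Sobolev condition on $u^t$ recalled above. Theorem \ref{thm:global} shows that a bounded density is enough.

\begin{cor}\label{cor:MF}
Let $0\le\s<\d-2$ and $\|\mathsf V\|_*<\infty$. Let $X_N^t$ and $\mu^t$ solve \eqref{eq:MF} on $[0,T]$, where $\mu^t$ are probability densities bounded by $\Lambda$. If $\s=0$, assume that $\int\log(1+|x|)\,d\mu^t<\infty$. Then
\[
\mathcal F^t\coloneqq\Fr_N(X_N^t,\mu^t)+\frac{\log(N\Lambda)}{2\d N}\indic_{\s=0}+C\Lambda^{\frac\s\d}N^{\frac\s\d-1}
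\]
satisfies $0\le\mathcal F^t\le\exp\big(Ct(|\M|\Lambda^{\frac{\s+2}{\d}}+\|\mathsf V\|_*)\big)\mathcal F^0$.
\end{cor}

\subsection{Organization of article}
Section \ref{sec:ME} contains normalizations and the control of close pairs. Section \ref{sec:comm} treats bounded charges. Section \ref{sec:ren} carries out the renormalization and proves Theorem \ref{thm:global}. Section \ref{sec:loc} proves Theorems \ref{thm:super} and \ref{thm:sub}, as well as the conjectured identity (Proposition \ref{prop:div}). Corollary \ref{cor:MF} is proved in Section \ref{sec:MF}.

\subsection{Notation}
The constant $\ep=\ep(\d,\s)\in(0,\frac16]$ is small and may be decreased finitely many times. Dot products and pairings of complex quantities are bilinear. We write $(\nab\Phi)_{ij}=\p_j\Phi^i$, $\g_+=\max(\g,0)$ and $L^2_\ga=L^2(\zg dX)$. Convolutions act in the variable $x$. The space of bounded, compactly supported functions on $\R^\d$ with zero integral is denoted by $L^\infty_{c,0}$.

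We partition $\R^\d$ into cubes $Q$ of diameter $1$. We let $Q^*$ be the concentric ball of radius $2$, and $n_Q$ the number of points of the configuration in $Q$. Finally, $M\coloneqq\d+2$ and
\[
\omega_Q(w)\coloneqq\min_{\deg P\le M}\|w-P\|_{L^\infty(Q^*)},\qquad \Upsilon(x)\coloneqq\frac{1+\g_+(x)}{(1+|x|)^{\d+1}},
\]
the minimum being over polynomials. Note that $\Upsilon\in L^1$ and $\Upsilon*\indic_{B(0,1)}\le C\Upsilon$.

\section{The modulated energy}\label{sec:ME}

\subsection{Blow-up and complexification}\label{ssec:blow}
Replace $x_i$, $\mu$, $v$, $\ell$ by $x_i/\la$, $N\la^\d\mu(\la\cdot)$, $\la^{-1}v(\la\cdot)$, $\ell/\la$. This leaves $\|v\|_*$ unchanged. In the new variables $\int\mu=N$, and we put
\[
f\coloneqq\sum_{i=1}^N\delta_{x_i}-\mu,\qquad F\coloneqq\frac12\int_{\triangle^c}\g(x-y)\,df^{\otimes2}.
\]
Let $\Ac_n[f]$ be \eqref{eq:An} with $f$ in place of $\mu_N-\mu$. Then
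\[
\Ac_n[f]=N^2\la^\s\As_n,\qquad F=N^2\la^\s\Big(\Fr_N-\frac{\log\la}{2N}\indic_{\s=0}\Big).
\]
The local energies are multiplied by the same factor $N^2\la^\s$, and the error $\Lambda\la^{\d-\s}$ becomes $N$. We work in these variables, with $\la=1$, until the end of Section \ref{sec:loc}. By homogeneity, we assume that $\|v\|_*\le1$.

If $\xi\ne0$ is a real vector and $\zeta$ is a complex vector with $|\zeta-\xi|\le\frac13|\xi|$, then $|\zeta\cdot\zeta-|\xi|^2|\le\frac79|\xi|^2$. Thus $\g$, viewed as a function of $\zeta\cdot\zeta$, extends holomorphically to such $\zeta$, and
\begin{equation}\label{eq:hol}
|\g(\zeta)-\g(\xi)|\le C|\xi|^{-\s},\qquad|\nab^{\otimes j}\g(\zeta)|\le C_j|\xi|^{-\s-j}\quad(j\ge1).
\end{equation}
For complex $|t|\le\frac13$, we may therefore define
\[
\Phi_t\coloneqq\I+tv,\qquad\g_t(x,y)\coloneqq\g(\Phi_t(x)-\Phi_t(y)),\qquad G(t)\coloneqq\int_{\triangle^c}\g_t\,df^{\otimes2}.
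\]
By \eqref{eq:hol}, $G$ is holomorphic and $G^{(n)}(0)=\Ac_n[f]$. Cauchy's inequality gives
\begin{equation}\label{eq:cauchy}
|\Ac_n[f]|\le\ep^{-n}n!\sup_{|t|\le\ep}|G(t)-G(0)|\qquad(n\ge1).
\end{equation}

To reduce to compactly supported densities, we use $\mu_R\coloneqq c_R\mu\indic_{B(0,R)}$, where $c_R\to1$ is chosen so that $\int\mu_R=N$. The corresponding values of $F$ and $\Ac_n[f]$ converge as $R\to\infty$, by dominated convergence.

\subsection{Control of close pairs}
Set
\[
\Kc\coloneqq N+\sum_{\substack{i\ne j\\|x_i-x_j|\le1}}\big(1+\g_+(x_i-x_j)\big).
\]
The second part of the next lemma is a Gaussian variant of the argument in \cite[Section 2]{HRS25}.

\begin{lemma}\label{lem:pairs}
For every configuration,
\begin{equation}\label{eq:pairs}
\sum_Qn_Q^2+\sum_{i\ne j}\Upsilon(x_i-x_j)\le C\Kc.
\end{equation}
If $\mu$ is compactly supported and $\|\mu\|_{L^\infty}\le2$, then $\Kc\le C(F+CN)$.
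\end{lemma}

\begin{proof}
Since cubes have diameter $1$, we have $\sum_Qn_Q^2\le\Kc$. Pairs at distance at most $1$ contribute at most $\Kc$ to the second sum. By Young's convolution inequality, the remaining pairs contribute at most
\[
C\sum_{Q,Q'}n_Qn_{Q'}(1+\operatorname{dist}(Q,Q'))^{-\d-1}\le C\sum_Qn_Q^2 .
\]

Comparing radial derivatives shows that $\g=\g^<+\g^>$, where
\[
\g^<(x)=c\int_1^\infty e^{-u|x|^2}u^{\frac\s2-1}du,\qquad\g^>(x)=\g^>(0)+c\int_0^1\big(e^{-u|x|^2}-1\big)u^{\frac\s2-1}du,
\]
and $c^{-1}=2\Gamma(1+\frac\s2)$. The kernel $\g^>$ is continuous, and $\iint\g^>df^{\otimes2}\ge0$ because $f$ has zero mass. The kernel $\g^<$ is positive, integrable and positive definite, and $1+\g_+\le C\g^<$ on the unit ball. Hence
\begin{align*}
2F&=\iint\g^>df^{\otimes2}-N\g^>(0)+\sum_{i\ne j}\g^<(x_i-x_j)-2\sum_i\g^<*\mu(x_i)+\iint\g^<d\mu^{\otimes2}\\
&\ge C^{-1}\Kc-CN.\qedhere
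\end{align*}
\end{proof}

\section{Commutator estimates for bounded charges}\label{sec:comm}

For $0\le\theta<\frac\d2$, we realize $\dot H^\theta$ as a subspace of $L^{2\d/(\d-2\theta)}$. The space $\dot H^\al$ is taken modulo constants. For $\al<1$ it is defined by the Gagliardo seminorm. For $\al\ge1$ it is defined by $\nab u\in\dot H^{\al-1}$, which makes sense because $\al-1<\frac\d2$. Its dual $\dot H^{-\al}$ contains $L^\infty_{c,0}$. For $\vp\in L^\infty_{c,0}$, we have $\g*\vp\in\dot H^\al$ and
\begin{equation}\label{eq:planch}
(-\Delta)^\al(\g*\vp)=\cs\vp,\qquad\iint\g(x-y)\vp(x)\overline{\vp(y)}=\cs\|\vp\|^2_{\dot H^{-\al}}.
\end{equation}

\subsection{Two properties of the transport seminorm}
Let $S_j$ be the standard smooth projections onto frequencies $|\xi|\lesssim2^j$, and let $P_j=S_j-S_{j-1}$. The Sobolev term in \eqref{eq:star} is understood as the equivalent quantity $\|(\sum_j4^{j(\al-1)}|P_j\nab v|^2)^{1/2}\|_{L^p}$. When $\al>1$, we set $\frac1q\coloneqq\frac12-\frac1p$, so that $\dot H^{\al-1}\subset L^q$.

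\begin{lemma}\label{lem:star}
Let $\al>1$ and $\|w\|_*<\infty$. Then
\begin{gather}
\|u\nab w\|_{\dot H^\theta}\le C\|w\|_*\|u\|_{\dot H^\theta}\qquad(0\le\theta\le\al-1),\label{eq:mult}\\
\Big(\sum_Q\omega_Q(w)^p\Big)^{1/p}\le C\|w\|_*.\label{eq:omega}
\end{gather}
\end{lemma}

\begin{proof}
The case $\theta=0$ of \eqref{eq:mult} is clear, so by interpolation it suffices to treat $\theta=\al-1$. With $b=\nab w$, use Bony's decomposition
\[
bu=\sum_jS_{j+2}b\,P_ju+\sum_jP_jb\,S_{j-3}u .
\]
The terms of the first sum have spectra in balls of radius $C2^j$. Since $\theta>0$, this sum has norm at most $C\|b\|_{L^\infty}\|u\|_{\dot H^\theta}$. The terms of the second sum have spectra in dyadic annuli. Writing $\mathcal M$ for the maximal function, its squared norm is at most
\[
C\int(\mathcal Mu)^2\sum_j4^{j\theta}|P_jb|^2\le C\|u\|_{L^q}^2\|w\|_*^2 .
\]
The Sobolev embedding gives \eqref{eq:mult}.

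For \eqref{eq:omega}, we use $\|P_jw\|_{L^p}\le C2^{-j\al}\|w\|_*$ and the local Bernstein inequality
\[
\Big(\sum_Q\|u\|^p_{L^\infty(Q^*)}\Big)^{1/p}\le C2^{j\d/p}\|u\|_{L^p},
\]
valid when $j\ge0$ and $u$ has spectrum in $|\xi|\lesssim2^j$. Taylor's formula gives
\[
\omega_Q(w)\le C\|\nab^{\otimes(M+1)}S_0w\|_{L^\infty(Q^*)}+\sum_{j\ge1}\|P_jw\|_{L^\infty(Q^*)}.
\]
Since $w$ is Lipschitz, $\nab^{\otimes(M+1)}S_0w=\sum_{j\le0}\nab^{\otimes(M+1)}P_jw$. As $\frac\d p=\al-1$ and $M+1>\al$, the left-hand side of \eqref{eq:omega} is at most
\[
C\Big(\sum_{j\le0}2^{j(M+1-\al)}+\sum_{j\ge1}2^{-j}\Big)\|w\|_*\le C\|w\|_*.\qedhere
\]
\end{proof}

\subsection{The deformed Green function}

\begin{prop}\label{prop:unren}
If $\|v\|_*\le1$ and $|t|\le\ep$, then for all complex-valued $\vp_1,\vp_2\in L^\infty_{c,0}$,
\[
\Big|\iint\g_t(x,y)\vp_1(x)\vp_2(y)\,dx\,dy\Big|\le C\|\vp_1\|_{\dot H^{-\al}}\|\vp_2\|_{\dot H^{-\al}}.
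\]
\end{prop}

\begin{proof}
Write $\al=m-1+\sigma$ with $0<\sigma\le1$. Put $J_t=\det\nab\Phi_t$ and $\nab_t=(\nab\Phi_t)^{-T}\nab$. For tensor fields $U,W\in\dot H^\sigma$, let $b_t(U,W)=\int J_t\,\nab_tU:\nab_tW$ if $\sigma=1$. If $\sigma<1$, let
\[
b_t(U,W)=c_\sigma\iint\frac{(U(x)-U(y)):(W(x)-W(y))}{\big[(\Phi_t(x)-\Phi_t(y))\cdot(\Phi_t(x)-\Phi_t(y))\big]^{\frac\d2+\sigma}}J_t(x)J_t(y)\,dx\,dy,
\]
with $c_\sigma$ chosen so that $b_0(U,W)=\int|\nab|^\sigma U:|\nab|^\sigma W$. The coefficients of $b_t$ are those of $b_0$ up to holomorphic perturbations of relative size $O(|t|)$, uniformly in space. So $b_t$ is a holomorphic family of bounded forms on $\dot H^\sigma$, and $\|b_t-b_0\|\le C|t|$.

If $m\ge2$, expand $(\I+t\nab v)^{-T}$ in a Neumann series and apply \eqref{eq:mult}. This shows that $\nab_t:\dot H^\theta\to\dot H^{\theta-1}$ is holomorphic in $t$, with $\|\nab_t-\nab\|\le C|t|$, for $\theta=\sigma+1,\dots,\al$. Hence, for every $m\ge1$,
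\[
\langle T_tu,w\rangle\coloneqq b_t(\nab_t^{\otimes(m-1)}u,\nab_t^{\otimes(m-1)}w)
\]
defines a holomorphic family $T_t:\dot H^\al\to\dot H^{-\al}$ with $\|T_t-T_0\|\le C|t|$. The operator $T_0=(-\Delta)^\al$ is an isometric isomorphism. Thus $T_t^{-1}$ exists, is holomorphic, and has norm at most $2$ for $|t|\le\ep$.

Now let $t$ be real, so that $\Phi_t$ is bi-Lipschitz. Composition with $\Phi_t$ is an isomorphism of $\dot H^\sigma$. By induction, it is an isomorphism of $\dot H^{\sigma+1},\dots,\dot H^\al$, in view of \eqref{eq:mult} and the formulas
\[
\nab(u\circ\Phi_t)=(\nab\Phi_t)^T(\nab u)\circ\Phi_t,\qquad\nab(u\circ\Phi_t^{-1})=(\nab_tu)\circ\Phi_t^{-1}.
\]
A change of variables gives $\langle T_t(u\circ\Phi_t),w\circ\Phi_t\rangle=\langle T_0u,w\rangle$. Take $u=\g*(\Phi_t\#\vp_2)$. By \eqref{eq:planch}, the right-hand side equals $\cs\int\vp_2\,(w\circ\Phi_t)$, so $T_t(u\circ\Phi_t)=\cs\vp_2$. Since $u\circ\Phi_t=\int\g_t(\cdot,y)\vp_2(y)\,dy$, we obtain
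\[
\iint\g_t(x,y)\vp_1(x)\vp_2(y)\,dx\,dy=\cs\langle\vp_1,T_t^{-1}\vp_2\rangle .
\]
Both sides are holomorphic in $t$. The identity therefore holds for complex $|t|\le\ep$, and the bound follows.
\end{proof}

\section{Renormalization and the global estimates}\label{sec:ren}

\subsection{Smearing adapted to the transport}
For multi-indices $|\beta|\le M$, fix real functions $\phi_\beta\in C_c^\infty(B(0,1))$ such that
\begin{equation}\label{eq:dual}
\int\phi_\beta(x)x^{\beta'}dx=\delta_{\beta\beta'}\qquad\text{for all }|\beta'|\le M^2.
\end{equation}
They exist because monomials are linearly independent on the ball. Put $\rho\coloneqq\phi_0$ and $\rho_i\coloneqq\rho(\cdot-x_i)$.

\begin{lemma}\label{lem:smear}
Let $\|\nab v\|_{L^\infty}\le1$ and $|t|\le\ep$. For each $i$ there is a complex-valued $\rho_i^t\in C_c^\infty(B(x_i,1))$, with $\rho_i^0=\rho_i$, such that
\begin{gather}
\int P(\Phi_t(x))\rho_i^t(x)\,dx=P(\Phi_t(x_i))\quad\text{for all polynomials $P$ on $\C^\d$ with $\deg P\le M$},\label{eq:moments}\\
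\|\rho_i^t-\rho_i\|_{L^\infty}\le C\omega_Q(v)\le C\quad\text{if }x_i\in Q.\label{eq:close}
\end{gather}
\end{lemma}

\begin{proof}
Consider the matrix
\[
\mathsf M_{\beta'\beta}=\int\phi_\beta(x)\big(\Phi_t(x_i+x)-\Phi_t(x_i)\big)^{\beta'}dx,\qquad|\beta|,|\beta'|\le M.
\]
By \eqref{eq:dual}, $\mathsf M=\I+O(|t|)$, so $\|\mathsf M^{-1}\|\le2$. Let $\mathbf e$ be the basis vector with index $\beta=0$. Set $a=\mathsf M^{-1}\mathbf e$ and $\rho_i^t=\sum_\beta a_\beta\phi_\beta(\cdot-x_i)$. The equation $\mathsf Ma=\mathbf e$ is \eqref{eq:moments}.

We have $|a-\mathbf e|\le2|\mathsf M\mathbf e-\mathbf e|$. Let $P$ attain the minimum in $\omega_Q(v)$, and note that $\omega_Q(v)\le C$. Replacing $v$ by $P$ changes $(\mathsf M\mathbf e)_{\beta'}$ by at most $C\omega_Q(v)$. After this replacement, $\phi_0$ is integrated against
\[
\big(x+t(P(x_i+x)-P(x_i))\big)^{\beta'}.
\]
This polynomial has degree at most $M^2$ and takes the value $\delta_{\beta'0}$ at the origin. By \eqref{eq:dual}, the integral equals $\delta_{\beta'0}$. Hence $|a-\mathbf e|\le C\omega_Q(v)$.
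\end{proof}

The next statement makes no quantitative assumption on $\|\mu\|_{L^\infty}$. We need this freedom in Section \ref{ssec:sub}.

\begin{prop}\label{prop:ren}
Let $\mu$ be real, bounded and compactly supported, with $\int\mu=N$. Set
\[
\vp\coloneqq\sum_i\rho_i-\mu,\qquad\mathcal R\coloneqq\Kc+\sum_i\Upsilon*|\mu|(x_i).
\]
If $\|v\|_*\le1$, then
\begin{equation}\label{eq:ren}
\sup_{|t|\le\ep}|G(t)|\le C\big(\|\vp\|^2_{\dot H^{-\al}}+\mathcal R\big),\qquad\cs\|\vp\|_{\dot H^{-\al}}^2\le2F+C\mathcal R.
\end{equation}
\end{prop}

\begin{proof}
Fix $|t|\le\ep$, and let $\vp^t=\sum_i\rho_i^t-\mu$. By \eqref{eq:moments}, each $\rho_i^t$ has mass $1$, so $\vp^t\in L^\infty_{c,0}$.

\textbf{Step 1: the smearing error.} Let $R_i(y)=\g_t(x_i,y)-\int\g_t(x,y)\rho_i^t(x)\,dx$. We claim that
\begin{equation}\label{eq:Ri}
|R_i(y)|\le C\Upsilon(x_i-y).
\end{equation}
For $|x_i-y|\le12$, this follows from \eqref{eq:hol}, the boundedness of $\rho_i^t$, and the local integrability of $\g$. For $|x_i-y|>12$, expand the holomorphic function $\zeta\mapsto\g(\zeta-\Phi_t(y))$ to order $M$ at $\Phi_t(x_i)$, and evaluate it at $\zeta=\Phi_t(x)$ for $x\in B(x_i,1)$. We have $|\Phi_t(x)-\Phi_t(x_i)|\le2$, so \eqref{eq:hol} applies along the segment with $\xi=x_i-y$. The Taylor polynomial does not contribute to $R_i(y)$, by \eqref{eq:moments}. The remainder is at most $C|x_i-y|^{-\s-M-1}\le C|x_i-y|^{-\d-1}$. This proves \eqref{eq:Ri}.

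Expanding both quadratic forms and using the symmetry of $\g_t$,
\[
G(t)-\iint\g_t\,\vp^t\otimes\vp^t=\sum_{i\ne j}\Big(R_i(x_j)+\int R_j\rho_i^t\Big)-\sum_i\iint\g_t\,\rho_i^t\otimes\rho_i^t-2\sum_i\int R_i\,d\mu .
\]
Each term of the middle sum is bounded by $C$. With \eqref{eq:Ri} and \eqref{eq:pairs}, we get
\begin{equation}\label{eq:Gdiff}
\Big|G(t)-\iint\g_t\,\vp^t\otimes\vp^t\Big|\le C\mathcal R.
\end{equation}
At $t=0$, this and \eqref{eq:planch} give the second inequality in \eqref{eq:ren}.

\textbf{Step 2: the dependence of the smearing on $t$.} For $u\in\dot H^\al$, let $o_Q(u)=\inf_{c\in\C}\|u-c\|_{L^2(Q^*)}$. Each $\rho_i^t-\rho_i$ has mass zero, so \eqref{eq:close} gives
\[
\Big|\int(\vp^t-\vp)u\Big|\le C\sum_Qn_Q\,\omega_Q(v)\,o_Q(u).
\]
If $\al\le1$, then $\omega_Q(v)\le C$, and the (fractional) Poincar\'e inequality gives $\|o_Q(u)\|_{\ell^2}\le C\|u\|_{\dot H^\al}$. If $\al>1$, then $\|\omega_Q(v)\|_{\ell^p}\le C$ by \eqref{eq:omega}, while
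\[
\|o_Q(u)\|_{\ell^q}\le C\|\nab u\|_{L^q}\le C\|u\|_{\dot H^\al},\qquad\frac12+\frac1p+\frac1q=1.
\]
In both cases, H\"older's inequality and \eqref{eq:pairs} yield $\|\vp^t-\vp\|_{\dot H^{-\al}}\le C\Kc^{1/2}$. Applying Proposition \ref{prop:unren} to $\vp^t$ in \eqref{eq:Gdiff} gives the first inequality in \eqref{eq:ren}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
By Section \ref{ssec:blow}, we may assume that $\mu$ is compactly supported and $\|\mu\|_{L^\infty}\le2$. Then $\mathcal R\le C\Kc$. Lemma \ref{lem:pairs} and Proposition \ref{prop:ren} give
\begin{equation}\label{eq:control}
\Kc+\|\vp\|^2_{\dot H^{-\al}}+\sup_{|t|\le\ep}|G(t)|\le C(F+CN).
\end{equation}
For $\s\ge0$, the theorem follows from \eqref{eq:cauchy}.

For $\s<0$, the kernel $\g_t$ is continuous and vanishes on the diagonal. Apply Proposition \ref{prop:unren} and \eqref{eq:planch} to mollifications of $f$, and pass to the limit. This gives $|G(t)|\le CF$, and we conclude in the same way. \qed

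\section{The localized estimates}\label{sec:loc}

\subsection{The Coulomb and super-Coulomb case}\label{ssec:super}
We prove Theorem \ref{thm:super}. Assume first that $\mu$ is compactly supported.

For the first assertion, extend $v$ to $\R^{\d+\k}$ by $\tilde v(x,z)=(v(x),0)$. For the second, use $\tilde v(x,z)=((1-|z|/\ell)_+v(x),0)$. Normalize so that $\|\nab\tilde v\|_{L^\infty}\le1$, let $S=\supp\nab\tilde v$, and define $\Phi_t$ and $\g_t$ on $\R^{\d+\k}$ using $\tilde v$. Set
\[
\Am_t\coloneqq\det(\nab\Phi_t)\,(\nab\Phi_t)^{-1}(\nab\Phi_t)^{-T}.
\]
This matrix is symmetric and holomorphic in $t$, and $|\Am_t-\I|\le\frac12\indic_S$ for $|t|\le\ep$.

Write $\langle E,E'\rangle=\frac1{\cs'}\int\zg E\cdot E'$, where $\cs'$ is the integral of $\zg$ over the unit sphere. For real $t$ and $y\in\R^\d$, we have
\begin{equation}\label{eq:green}
\langle\Am_t\nab\g_t(\cdot,y),\nab\phi\rangle=\phi(y)
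\end{equation}
for every compactly supported $\phi$ that is Lipschitz near $y$ and satisfies $\zg\nab\phi\in L^1$. For $t=0$, this follows by integrating in polar coordinates, since $\d+\k+\ga=\s+2$. The general case follows by a change of variables, since $\Phi_t$ preserves $z$.

\textbf{Step 1: adapted truncation.} Let $\B_i=\B(x_i,\rs_i)$. The doubled balls $2\B_i$ are disjoint. Put $\chi_i=\chi((\cdot-x_i)/\rs_i)$ and $\psi_i=\chi((\cdot-x_i)/(2\rs_i))$, and define
\[
w_i^t\coloneqq\g_{\rs_i}(\cdot-x_i)+(1-\chi_i)\big(\g_t(\cdot,x_i)-\g(\cdot-x_i)\big),\qquad\sigma_i^t(\phi)\coloneqq\langle\Am_t\nab w_i^t,\nab(\psi_i\phi)\rangle .
\]
Both are holomorphic in $t$. Outside $\B_i$, we have $w_i^t=\g_t(\cdot,x_i)$. By \eqref{eq:hol},
\begin{equation}\label{eq:wi}
|w_i^t-\g(\rs_i)|+\rs_i|\nab w_i^t|\le C\rs_i^{-\s}\quad\text{in }2\B_i .
\end{equation}

For real $t$, \eqref{eq:green} has three consequences. First, $\sigma_i^t(1)=1$, and this extends to complex $t$ by analytic continuation. Second, $\langle\Am_t\nab w_i^t,\nab\phi\rangle=\sigma_i^t(\phi)$ for $\phi\in C_c^\infty$. Third,
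\begin{equation}\label{eq:mv}
\sigma_i^t(\g_t(\cdot,y))=w_i^t(y)\qquad(y\in\R^\d,\ y\ne x_i).
\end{equation}
To see \eqref{eq:mv}, write $w_i^t=\g_t(\cdot,x_i)-\xi$, where $\xi$ is supported in $\overline{\B_i}$. Apply \eqref{eq:green} with pole $x_i$ to $\psi_i\g_t(\cdot,y)$, and with pole $y$ to $\xi$. The result is $\g_t(x_i,y)-\xi(y)=w_i^t(y)$.

\textbf{Step 2: an energy identity.} Let $\mathcal G$ be the closure of $\{\nab\phi:\phi\in C_c^\infty\}$ in $L^2_\ga$. For real $t$, set
\[
h^t\coloneqq\sum_iw_i^t-\int\g_t(\cdot,y)\,d\mu(y).
\]
Thus $h^0$ is the blown-up version of $h_{N,\vec\rs}$. The function $h^t$ is continuous, and its gradient is locally in $L^2_\ga$. Since $f$ has mass zero, $h^t=O(|X|^{-\s-1})$ and $\nab h^t=O(|X|^{-\s-2})$ at infinity. Cutting off and mollifying therefore shows that $\nab h^t\in\mathcal G$, and that $\phi=h^t$ is admissible in the equation
\begin{equation}\label{eq:ht}
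\langle\Am_t\nab h^t,\nab\phi\rangle=\sum_i\sigma_i^t(\phi)-\int\phi\,d\mu .
\end{equation}
By \eqref{eq:mv} and Fubini's theorem,
\[
\sigma_i^t(h^t)=\sigma_i^t(w_i^t)+\sum_{j\ne i}\g_t(x_i,x_j)-\int w_i^t\,d\mu .
\]
Hence
\begin{equation}\label{eq:ident}
G(t)=\langle\Am_t\nab h^t,\nab h^t\rangle-\sum_i\Gamma_i(t),\qquad\Gamma_i(t)\coloneqq\sigma_i^t(w_i^t)+2\int\big(\g_t(\cdot,x_i)-w_i^t\big)\,d\mu .
\end{equation}

\textbf{Step 3: continuation to complex $t$.} Let $I$ be the set of $i$ such that $2\B_i$ meets $S$, and let $\mathcal S=S\cup\bigcup_{i\in I}2\B_i$. Since $4\rs_i\le1$, we have $I\subset I_\Omega$, and $\mathcal S$ lies in the domain of integration in the theorem. Put
\[
\Xi\coloneqq\|\nab h^0\|^2_{L^2_\ga(\mathcal S)}+\sum_{i\in I}\rs_i^{-\s}+\#I\,\|\mu\|_{L^\infty(\Omega)}.
\]

If $i\notin I$, then $\tilde v$ is constant on $2\B_i$, so $\sigma_i^t$ and $\Gamma_i(t)$ do not depend on $t$. Let $i\in I$. By \eqref{eq:wi} and $\sigma_i^t(1)=1$, we have $|\sigma_i^t(w_i^t)-\g(\rs_i)|\le C\rs_i^{-\s}$. The function $\g_t(\cdot,x_i)-w_i^t$ differs from its value at $t=0$ by $\chi_i(\g_t(\cdot,x_i)-\g(\cdot-x_i))$, which is at most $C|\cdot-x_i|^{-\s}\indic_{\B_i}$ in modulus. Therefore
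\begin{equation}\label{eq:Gamma}
\sum_i|\Gamma_i(t)-\Gamma_i(0)|\le C\Xi\qquad(|t|\le\ep).
\end{equation}

The functional $\sigma_i^t-\sigma_i^0$ annihilates constants. The weight $\zg$ is of class $A_2$, so it satisfies the Poincar\'e inequality
\[
\inf_c\|\phi-c\|_{L^2_\ga(2\B_i)}\le C\rs_i\|\nab\phi\|_{L^2_\ga(2\B_i)}
\]
by \cite[Theorem 1.5]{FKS82}. With \eqref{eq:wi}, this gives $|(\sigma_i^t-\sigma_i^0)(\phi)|\le C\rs_i^{-\s/2}\|\nab\phi\|_{L^2_\ga(2\B_i)}$. Consequently,
\[
\mathcal L_t(\nab\phi)\coloneqq\sum_{i\in I}(\sigma_i^t-\sigma_i^0)(\phi)-\langle(\Am_t-\I)\nab h^0,\nab\phi\rangle
\]
extends to a holomorphic family of functionals on $\mathcal G$, with
\begin{equation}\label{eq:Lt}
|\mathcal L_t(\Psi)|\le C\,\Xi^{1/2}\|\Psi\|_{L^2_\ga(\mathcal S)}.
\end{equation}

Since $|\Am_t-\I|\le\frac12$, a Neumann series gives a unique $Z_t\in\mathcal G$ such that $\langle\Am_tZ_t,\Psi\rangle=\mathcal L_t(\Psi)$ for all $\Psi\in\mathcal G$. It is holomorphic in $t$, and $\|Z_t\|_{L^2_\ga}\le C\Xi^{1/2}$. For real $t$, \eqref{eq:ht} shows that $Z_t=\nab h^t-\nab h^0$. Inserting this into \eqref{eq:ident},
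\[
G(t)-G(0)=\langle(\Am_t-\I)\nab h^0,\nab h^0\rangle+2\mathcal L_t(\nab h^0)+\mathcal L_t(Z_t)-\sum_i\big(\Gamma_i(t)-\Gamma_i(0)\big).
\]
Both sides are holomorphic, so this holds for complex $|t|\le\ep$. By \eqref{eq:Gamma} and \eqref{eq:Lt}, we conclude that $|G(t)-G(0)|\le C\Xi$.

\textbf{Step 4: conclusion.} For $i\in I$, take $t=0$ and $\phi=\psi_i$ in \eqref{eq:ht}. This gives
\[
1=\langle\nab h^0,\nab\psi_i\rangle+\int\psi_i\,d\mu\le C\rs_i^{\s/2}\|\nab h^0\|_{L^2_\ga(2\B_i)}+C\|\mu\|_{L^\infty(\Omega)}\rs_i^\d .
\]
One of the last two terms is at least $\frac12$. In either case,
\[
\rs_i^{-\s}\le C\|\nab h^0\|^2_{L^2_\ga(2\B_i)}+C\|\mu\|_{L^\infty(\Omega)}.
\]
Summing over $i\in I$ yields $\Xi\le C\|\nab h^0\|^2_{L^2_\ga(\mathcal S)}+C\#I\,\|\mu\|_{L^\infty(\Omega)}$. The theorem now follows from \eqref{eq:cauchy}.

For general $\mu$, apply the result to $\mu_R$. The quantity $\|\nab\g*(\mu_R-\mu_{R'})\|^2_{L^2_\ga}$ is a constant multiple of $\iint\g\,d(\mu_R-\mu_{R'})^{\otimes2}$, which tends to $0$ as $R,R'\to\infty$. So the right-hand side of \eqref{eq:super} passes to the limit. \qed

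\subsection{The divergence form of the commutator equation}
We keep $\s\ge\d-2$. Let $\tilde v$ be any Lipschitz field on $\R^{\d+\k}$ whose $z$-component vanishes. For a Schwartz function $\vp$ on $\R^\d$, set
\[
\kappa_t\coloneqq\int\g_t(\cdot,y)\vp(y)\,dy,\qquad\nu_t\coloneqq\int\nab\g(\Phi_t(\cdot)-\Phi_t(y))\vp(y)\,dy .
\]
Their $n$-th derivatives at $t=0$, denoted by $\kappa^{(n)}$ and $\nu^{(n)}$, are the iterated commutators of \cite{RS26}. The following identity is conjectured at the beginning of \cite[Section 4]{RS26}, with unspecified coefficients in place of $\binom nj$. Repeated indices are summed.

\begin{prop}\label{prop:div}
For every $n\ge1$, in the sense of distributions,
\begin{multline*}
-\dv(\zg\nab\kappa^{(n)})=-n\dv\big(\zg\nab\tilde v^i\,\nu_i^{(n-1)}\big)\\
+\sum_{j=1}^n\binom nj\sum_{\pi\in\mathbb S_{j+1}}\sgn(\pi)\,\p_{i_{\pi(j+1)}}\Big(\zg\,\p_{i_{\pi(1)}}\tilde v^{i_1}\cdots\p_{i_{\pi(j)}}\tilde v^{i_j}\,\nu^{(n-j)}_{i_{j+1}}\Big).
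\end{multline*}
\end{prop}

\begin{proof}
By \eqref{eq:hol}, $\zg\nu_t$ is holomorphic near $t=0$ with values in $L^1_{\mathrm{loc}}$. The chain rule gives $\nab\kappa_t=(\nab\Phi_t)^T\nu_t$. Hence $\nu^{(n)}=\nab\kappa^{(n)}-n\nab\tilde v^i\nu_i^{(n-1)}$, and $\Am_t\nab\kappa_t=\operatorname{adj}(\I+t\nab\tilde v)\nu_t$, where $\operatorname{adj}$ is the adjugate. By \eqref{eq:green}, the distribution $\dv(\zg\operatorname{adj}(\I+t\nab\tilde v)\nu_t)$ does not depend on $t$.

Differentiating the expansion
\[
\det(\I+Y)=\sum_{j\ge0}\frac1{j!}\sum_{\pi\in\mathbb S_j}\sgn(\pi)\,Y_{i_1i_{\pi(1)}}\cdots Y_{i_ji_{\pi(j)}}
\]
with respect to $Y$ gives
\[
\big(\operatorname{adj}(\I+t\nab\tilde v)\nu\big)_a=\sum_{j\ge0}\frac{t^j}{j!}\sum_{\pi\in\mathbb S_{j+1}}\sgn(\pi)\,\delta_{a\,i_{\pi(j+1)}}\,\p_{i_{\pi(1)}}\tilde v^{i_1}\cdots\p_{i_{\pi(j)}}\tilde v^{i_j}\,\nu_{i_{j+1}}.
\]
Take $n$ derivatives at $t=0$ by the Leibniz rule, and substitute the formula for $\nu^{(n)}$ in the term $j=0$.
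\end{proof}

\subsection{The sub-Coulomb case}\label{ssec:sub}
We prove Theorem \ref{thm:sub}. Now $\al>1$ and $m\ge2$, so both $\s+m$ and $\s+2$ lie in $(0,\d)$. We take $x_0=0$, omit the center from the notation for balls, and write
\[
h\coloneqq\sum_i\g^{(1)}(\cdot-x_i)-\g*\mu .
\]

The measure $\zg dX$ is homogeneous of degree $\s+2m$. On radial functions, $\Delta_\ga$ acts as the Laplacian in that dimension. Hence $(-\Delta_\ga)^j\g$ is a positive multiple of $|X|^{-\s-2j}$ for $1\le j\le m-1$, and $(-\Delta_\ga)^m\g=0$ away from the origin. Integrating by parts, and using polar coordinates at the last step as in \eqref{eq:green}, we find $\cs''>0$ such that
\begin{equation}\label{eq:polygreen}
\int\zg\g(\cdot-y)\,(-\Delta_\ga)^mU=\int\zg D^m\g(\cdot-y)\cdot D^mU=\cs''U(y)
\end{equation}
for all $y\in\R^\d$ and all $U\in C_c^\infty(\R^{\d+\k})$ that are even in $z$.

\begin{lemma}\label{lem:ext}
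For $\vp\in L^\infty_{c,0}$ and $\ell>0$,
\begin{equation}\label{eq:ext1}
\|D^m\g*\vp\|_{L^2_\ga}+\ell^{1-m}\|\nab_x\g*\vp\|_{L^2_\ga(\B_{6\ell})}\le C\|\vp\|_{\dot H^{-\al}}.
\end{equation}
Moreover, for any configuration, the function $e\coloneqq\sum_i(\g^{(1)}-\g*\rho)(\cdot-x_i)$ satisfies
\begin{equation}\label{eq:ext2}
\|D^me\|^2_{L^2_\ga}+\|\nab_xe\|^2_{L^2_\ga}\le C\Kc .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta$ be smooth on $\R^{\d+\k}\setminus\{0\}$ and homogeneous of degree $-a$, with $0<a<\d$. A dyadic decomposition in $|X|$ bounds its Fourier transform in $x$ by
\[
|\hat\Theta(\xi,z)|\le C\sum_{2^j\gtrsim|z|}2^{j(\d-a)}(1+2^j|\xi|)^{-\d-1}\le C|\xi|^{a-\d}(1+|z||\xi|)^{-1}.
\]
For $\Theta=D^m\g$, we have $a=\s+m$, and this gives $\int\zg|\hat\Theta(\xi,z)|^2dz\le C|\xi|^{-2\al}$. Plancherel's theorem then bounds the first term in \eqref{eq:ext1}.

Next take $\Theta=\nab_x^{\otimes2}\g$. Since $\nab_x\g*\vp(\cdot,z)$ decays at infinity, we get, for each $z$,
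\[
\|\nab_x\g*\vp(\cdot,z)\|_{L^q}\le C\|\nab_x\g*\vp(\cdot,z)\|_{\dot H^{\al-1}}\le C\|\vp\|_{\dot H^{-\al}}.
\]
H\"older's inequality in $x$ costs a factor $C\ell^{\al-1}$, and integration in $z$ costs a factor $C\ell^{m-\al}$. This proves \eqref{eq:ext1}.

Let $e_0=\g^{(1)}-\g*\rho$. The functions $D^me_0$ and $\nab_xe_0$ are bounded for $|X|\le2$, because $\s+m<\d$. For $|X|\ge2$, we have $e_0=\g-\g*\rho$, and we use Taylor's formula with \eqref{eq:dual}. Altogether,
\[
|D^me_0|+|\nab_xe_0|\le C(1+|X|)^{-\d-2}\le C(1+|z|)^{-1}(1+|x|)^{-\d-1}.
\]
Since $|\ga|<1$, Young's inequality bounds the left-hand side of \eqref{eq:ext2} by $C\sum_Qn_Q^2\le C\Kc$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:dom}]
If $\mu$ is compactly supported, then $h=\g*\vp+e$, with $\vp$ as in Proposition \ref{prop:ren}. Since $\ell\ge1$, the claim and its whole-space version follow from Lemma \ref{lem:ext} and \eqref{eq:control}. For general $\mu$, use $\mu_R$ and Fatou's lemma.
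\end{proof}

\begin{proof}[Proof of \eqref{eq:sub}]
We have $\ell\ge1$, $|\mu|\le1$ on $B_{6\ell}$, and $I=\{i:|x_i|<6\ell\}$. In this proof, $\Kc$, $n_Q$ and $e$ refer to the subconfiguration $(x_i)_{i\in I}$. In blown-up variables, the local energy is
\[
\Ec=\|D^mh\|^2_{L^2_\ga(\B_{6\ell})}+\ell^{2-2m}\|\nab_xh\|^2_{L^2_\ga(\B_{6\ell})}+\Kc .
\]
Put
\[
\vp_0\coloneqq\sum_{i\in I}\rho_i-\mu,\qquad H\coloneqq\g*\Big(\vp_0+\sum_{i\notin I}\delta_{x_i}\Big).
\]
Then $H=h-e$ in $\B_{5\ell}$, so \eqref{eq:ext2} gives
\begin{equation}\label{eq:H}
\|D^mH\|_{L^2_\ga(\B_{5\ell})}+\ell^{1-m}\|\nab_xH\|_{L^2_\ga(\B_{5\ell})}\le C\Ec^{1/2}.
\end{equation}

\textbf{Step 1: cutting off the charge.} Take $\eta\in C_c^\infty(B_{4\ell})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{3\ell}$. Take $\psi\in C_c^\infty(B_{4\ell}\setminus\overline{B_{3\ell}})$ with $\int\psi=1$. Both are chosen as rescalings of fixed functions. Let
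\[
a\coloneqq\int\eta\vp_0,\qquad\vp\coloneqq\eta\vp_0-a\psi\in L^\infty_{c,0}.
\]
We claim that
\begin{equation}\label{eq:phi}
\|\vp\|_{\dot H^{-\al}}\le C\|D^mH\|_{L^2_\ga(\B_{5\ell})}\le C\Ec^{1/2}.
\end{equation}
The first inequality is scale invariant, so we prove it for $\ell=1$. For $u\in C_c^\infty(\R^\d)$, we have $\int\vp u=\int\vp_0w$, where $w=\eta(u-\int\psi u)$. The Poincar\'e and Sobolev inequalities give $\|w\|_{H^\al}\le C\|u\|_{\dot H^\al}$.

If $\k=0$, let $U=w$. If $\k=1$, let
\[
U(x,z)=\tilde\eta(x)\big[\vartheta(z\langle\nab\rangle)w\big](x),\qquad\langle\nab\rangle=(1-\Delta_x)^{1/2}.
\]
Here $\vartheta\in C_c^\infty(-1,1)$ is even with $\vartheta(0)=1$, and $\tilde\eta\in C_c^\infty(B_{9/2})$ equals $1$ on $B_4$. Then $U$ is smooth, even in $z$, supported in $\B_5$, and equal to $w$ on $\R^\d$. The components of $D^mU$ are finite sums of derivatives of $\tilde\eta$ times Fourier multipliers applied to $w$. The symbols of these multipliers are bounded by $C\langle\xi\rangle^m\indic_{|z|\langle\xi\rangle\le1}$. As $\ga+1=2(m-\al)$, Plancherel's theorem gives $\|D^mU\|_{L^2_\ga}\le C\|w\|_{H^\al}$. This bound is clear if $\k=0$.

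By \eqref{eq:polygreen}, $\cs''\int\vp_0w=\int\zg D^mH\cdot D^mU$. The Cauchy--Schwarz inequality now proves \eqref{eq:phi}.

Split $f=f_\inn+f_\out$, where
\[
f_\inn\coloneqq\sum_{i\in I}(\delta_{x_i}-\rho_i)+\vp,\qquad f_\out\coloneqq\sum_{i\notin I}\delta_{x_i}+\vp_0-\vp .
\]
The measure $f_\out$ vanishes in $B_{3\ell}$, and its potential is $H_\out\coloneqq H-\g*\vp$. Since $v=0$ on the support of $f_\out$,
\begin{equation}\label{eq:split}
\Ac_n[f]=\Ac_n[f_\inn]+2\int u_n\,df_\inn,\qquad u_n\coloneqq\nab_x^{\otimes n}H_\out:v^{\otimes n}.
\end{equation}

\textbf{Step 2: the inner term.} We have $f_\inn=\sum_{i\in I}\delta_{x_i}-\mu_\inn$, where
\[
\mu_\inn=\sum_{i\in I}\rho_i-\vp=(1-\eta)\sum_{i\in I}\rho_i+\eta\mu+a\psi
\]
is bounded, compactly supported, and of mass $\#I$. Moreover, $|\eta\mu|+|a\psi|\le C(1+\ell^{-\d}\#I)$ and $(\#I)^2\le C\ell^\d\sum_Qn_Q^2$. Together with \eqref{eq:pairs}, this gives $\sum_{i\in I}\Upsilon*|\mu_\inn|(x_i)\le C\Kc$. Proposition \ref{prop:ren}, \eqref{eq:phi} and \eqref{eq:cauchy} yield
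\begin{equation}\label{eq:inner}
|\Ac_n[f_\inn]|\le C^nn!\,\Ec .
\end{equation}

\textbf{Step 3: analyticity of the exterior potential.} Let $V$ be a component of $\nab_xH_\out$. In $\B_{3\ell}$, it is smooth and even in $z$, and $\Delta_\ga^mV=0$. By \eqref{eq:H}, \eqref{eq:ext1} and \eqref{eq:phi},
\[
\|V\|_{L^2_\ga(\B_{3\ell})}\le C\ell^{m-1}\Ec^{1/2}.
\]
Rescale for a moment to $\ell=1$. Take smooth radial functions $\zeta_1,\zeta_2$ such that $\zeta_1\in C_c^\infty(\B_3)$ equals $1$ on $\B_2$, while $\zeta_2$ vanishes on $\B_{7/4}$ and equals $1$ outside $\B_2$. Since $\Delta_\ga^m(\zeta_1V)$ vanishes in $\B_2$, \eqref{eq:polygreen} gives, for $x\in B_{3/2}$,
\[
\cs''V(x)=\int\zg\zeta_2\,\g(\cdot-x)\,(-\Delta_\ga)^m(\zeta_1V)=\int\zg\zeta_1V\,(-\Delta_\ga)^m\big(\zeta_2\,\g(\cdot-x)\big).
\]
On $\B_3$, the last factor extends to a bounded holomorphic function of $x$ in a fixed complex neighborhood of $B_{3/2}$. So $|\nab_x^{\otimes j}V|\le C^{j+1}j!\,\|V\|_{L^2_\ga(\B_3)}$ on $B_{3/2}$. Undoing the rescaling produces the factor $\ell^{-j-\frac\s2-m}$. Hence, for all $j\ge1$,
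\begin{equation}\label{eq:analytic}
|\nab_x^{\otimes j}H_\out|\le C^jj!\,\ell^{1-j}\,\ell^{-\frac\s2-1}\Ec^{1/2}\quad\text{on }B_{3\ell/2}.
\end{equation}

\textbf{Step 4: the cross term.} The seminorm $\|\cdot\|_*$ is invariant under $w\mapsto\ell^{-1}w(\ell\cdot)$. On functions supported in $B_{3/2}$, it is equivalent to the norm of $W^{1,\infty}\cap H^{\al,p}$, where $H^{\al,p}$ is the Bessel potential space. This intersection contains $C_c^m$. It is an algebra, by the product estimate
\[
\|w_1w_2\|_{H^{\al,p}}\le C\big(\|w_1\|_{L^\infty}\|w_2\|_{H^{\al,p}}+\|w_2\|_{L^\infty}\|w_1\|_{H^{\al,p}}\big)
\]
of \cite{KP88}. Multiply $\nab_x^{\otimes n}H_\out$ by a cutoff equal to $1$ on $B_\ell$, and use \eqref{eq:analytic} for $n\le j\le n+m$. Since $(n+m)!\le C^nn!$, we obtain
\begin{equation}\label{eq:un}
\|u_n\|_*\le C^nn!\,\ell^{-\frac\s2-1}\Ec^{1/2}.
\end{equation}

The function $u_n$ is supported in $B_\ell$. By \eqref{eq:mult},
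\[
\|u_n\|_{\dot H^\al}\le C\|\eta\nab u_n\|_{\dot H^{\al-1}}\le C\|\eta\|_{\dot H^{\al-1}}\|u_n\|_*\le C\ell^{\frac\s2+1}\|u_n\|_* .
\]
Only $O(\ell^\d)$ cubes have $\omega_Q(u_n)\ne0$, and $\d(\frac12-\frac1p)=\frac\s2+1$. So \eqref{eq:omega} and H\"older's inequality give $\|\omega_Q(u_n)\|_{\ell^2}\le C\ell^{\frac\s2+1}\|u_n\|_*$. Finally, $\delta_{x_i}-\rho_i$ annihilates polynomials of degree at most $M$. Therefore
\[
\Big|\int u_n\,df_\inn\Big|\le\|\vp\|_{\dot H^{-\al}}\|u_n\|_{\dot H^\al}+C\sum_Qn_Q\,\omega_Q(u_n)\le C\Ec^{1/2}\ell^{\frac\s2+1}\|u_n\|_*\le C^nn!\,\Ec,
\]
by \eqref{eq:phi}, \eqref{eq:pairs} and \eqref{eq:un}. With \eqref{eq:split} and \eqref{eq:inner}, this proves \eqref{eq:sub}.
\end{proof}

\section{Application: the mean-field rate for bounded densities}\label{sec:MF}

\begin{proof}[Proof of Corollary \ref{cor:MF}]
We return to the original variables. Since $\s+2<\d$, splitting the convolution at the radius $\Lambda^{-1/\d}$ gives
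\[
\|\nab^{\otimes2}\g*\mu^t\|_{L^\infty}\le C\Lambda^{\frac{\s+2}\d}.
\]
Let $r=\frac{\d}{\d-\s-2}>1$. The $L^p$-boundedness of the Riesz transforms and the Hardy--Littlewood--Sobolev inequality give
\[
\big\||\nab|^{\al-1}\nab^{\otimes2}\g*\mu^t\big\|_{L^p}\le C\big\||\nab|^{1-\al}\mu^t\big\|_{L^p}\le C\|\mu^t\|_{L^r}\le C\Lambda^{\frac{\s+2}\d}.
\]
Hence $\|u^t\|_*\le C|\M|\Lambda^{\frac{\s+2}\d}+\|\mathsf V\|_*$.

Along solutions of \eqref{eq:MF} with Lipschitz velocity $u^t$, the modulated energy satisfies
\[
\frac{d}{dt}\Fr_N(X_N^t,\mu^t)\le\big|\As_1[X_N^t,\mu^t,u^t]\big|;
\]
see \cite[Lemma 2.1]{Ser20} and its use in \cite{RS26,HRS25}. Theorem \ref{thm:global} with $n=1$ bounds the right-hand side by $C\|u^t\|_*\mathcal F^t$. Lemma \ref{lem:pairs} shows that $\mathcal F^t\ge0$, and Gr\"onwall's lemma completes the proof.
\end{proof}

\end{document}
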